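\documentclass[aps,groupedaddress]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Optimal Nonlinear Addition of Qubit States Using Quaternionic Polynomials of Single-Qubit Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A nonlinear adder applies $n$ single-qubit gates and collects their combined effect in one `sum' qubit.
The CNOT adder of Widdows (2022) produces one fixed product formula.
This paper determines how often the gates must be used to produce an arbitrary polynomial formula exactly.

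The gates are regarded as unit quaternions, and the target is any polynomial $F$ in these gates that is
bounded by 1 and has degree $d$ in each quaternion. With $N\ge 3d$ parallel uses of each gate, the sum qubit
can be made to read 1 with probability exactly $(1+vF)/2$, where $v=\exp(-8nd^2/N^2)$.
The gates are unknown, need not commute, and are never controlled or inverted.

The exponent is optimal up to a constant factor. This is proved for scalar targets whenever $n$ exceeds a constant
times $N^2/d^2$, and for every $n$ if the adder also acts on a data register. In particular, reaching $v=1/2$
costs $\Theta(dn^{3/2})$ uses in total in the worst case, even for $X$-rotations, and even if the circuit may choose
its gates in superposition. Recent results on multivariate quantum signal processing, where they apply, place this
cost between the orders $nd$ and $n^2d$.

As an application, every unitary-valued polynomial of $n$ unknown single-qubit gates is implemented exactly and
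deterministically with $O(d\sqrt n)$ uses of each gate. Fractional powers and weighted sums of unknown gates
are obtained by polynomial approximation.
\end{abstract}

\maketitle

\section{Introduction}

A quantum circuit is linear in its input state, but need not be linear in the gates from which it is built.
Widdows \cite{widdows} used this freedom to make a component for quantum machine learning.
Fractional powers of single-qubit gates, computed with unit quaternions, rotate two qubits, and CNOT gates connect
both to a sum qubit. For $X$-rotations through $\theta$ and $\varphi$, the sum qubit reads 1 with probability
\begin{equation}
\cos^2(\theta/2)\sin^2(\varphi/2)+\sin^2(\theta/2)\cos^2(\varphi/2)=\tfrac12(1-\cos\theta\cos\varphi).
\label{cnot_eqn}
\end{equation}
The hope was that such components could serve as activation functions. However, the shape of this function
is dictated by the circuit, whereas a designer would like to choose the function first.

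For one rotation angle, quantum signal processing provides this choice at a cost proportional to the degree of the
function \cite{gilyen}. For several angles, it is known that every polynomial can be produced after rescaling,
and the question is how the rescaling trades against the number of uses, or {\it calls}, of the input gates.
With degree $d$ in each of $n$ inputs, $d$ calls per input are enough if the polynomial is divided by the sum of the
absolute values of its coefficients, which can be exponentially large \cite{jing}.
If it is divided only by twice its maximum, the results of Wang et al.\ \cite{wang} give an upper bound of order $n^2d$
and a lower bound of order $nd$ on the total number of calls. Both works assume commuting inputs.

This paper shows that the worst-case cost is of order $dn^{3/2}$, and that it stays the same for arbitrary
non-commuting single-qubit gates. More generally, if $v$ is the largest scale factor at which every such polynomial can be
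produced with $N\ge 3d$ calls per gate, then
\begin{equation}
\log(1/v)=\Theta\!\left(nd^2/N^2\right).
\label{tradeoff_eqn}
\end{equation}
This holds for scalar polynomials when $nd^2/N^2$ exceeds an absolute constant, and for matrix-valued polynomials
without that restriction. The argument has the following steps:

\begin{itemize}
\item $N$ parallel calls give an estimate of an unknown quaternion with error about $1/N$ \cite{bagan,chiribella}.
\item Averaging a polynomial over this error is an invertible operation, whose inverse has norm $1+O(d^2/N^2)$ per input.
Applying the inverse in advance cancels the error exactly.
\item The probabilities produced by any circuit are sums of squares, and random parity constraints are hard
for sums of squares \cite{grigoriev,schoenebeck}.
\item Linearly many parity variables can be hidden in signed sums of all the input angles. This keeps the degree
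in each angle small, while any product of many of these variables has a very high frequency. This step is the main new idea,
and raises the lower bound from $nd$ to $dn^{3/2}$.
\end{itemize}

Section \ref{quaternion-sec} sets up quaternion polynomials and the estimation step.
Section \ref{addition-sec} builds the adder, first for degree two and then in general.
Section \ref{limits-sec} proves the matching lower bounds.
Section \ref{gates-sec} uses the same component to build new gates from unknown ones.
Section \ref{related-sec} compares the results with earlier work and lists what remains open.

\section{Quaternion Polynomials for Single-Qubit Gates}
\label{quaternion-sec}

Let $G$ be the group of unit quaternions, identified with $SU(2)$ by
\[
q=x_0+x_1\qi+x_2\qj+x_3\qk \longleftrightarrow
\begin{bmatrix} x_0+ix_1 & x_2+ix_3\\ -x_2+ix_3 & x_0-ix_1\end{bmatrix}.
\]
Up to phase, a single-qubit gate is a pair $\pm q$. Its rotation of the Bloch sphere is a $3\times3$ matrix $\Rot(q)$
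whose entries are quadratic in $x_0,\dots,x_3$. In polar form, $q=e^{\gamma t}=\cos t+\gamma\sin t$,
with $\gamma$ an imaginary unit quaternion and $0\le t\le\pi$.
Under the Haar probability measure, $\gamma$ is uniform and $t$ independently has density $\frac2\pi\sin^2t$.

\subsection{Targets, Calls, and Visibility}
\label{model-sec}

A function of $q=(q_1,\dots,q_n)\in G^n$ is a {\it polynomial of degree $d$} if it is a polynomial of degree at most $d$
in the coordinates of each input separately. Its total degree may therefore be as large as $nd$.
It is {\it even} if it is unchanged when any one $q_j$ is replaced by $-q_j$, as any physical function of the gates must be.
Throughout, $d\ge2$ is an even integer, and $\|F\|$ is the maximum over $G^n$ of the operator norm of $F(q)$.

A {\it target} is an even polynomial $F$ of degree $d$, with Hermitian $m\times m$ values and $\|F\|\le1$.
An {\it adder for $F$ with visibility $v>0$} is a circuit that receives a data state $\ket\psi\in\mathbb C^m$ and
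measures a sum qubit, so that
\begin{equation}
P(\text{sum}=1)=\tfrac12\bigl(1+v\bra\psi F(q)\ket\psi\bigr)\qquad\text{for all $q$ and $\psi$.}
\label{adder_eqn}
\end{equation}
The target is {\it scalar} if $m=1$, in which case there is no data register.

Only calls to the inputs are counted. All other gates are arbitrary, but must not depend on $q$.
The adders built here use {\it plain} calls, which apply $q_j$ to a qubit with no control and no inversion,
so the global phase of a physical gate does not matter. The lower bounds also allow inverse and controlled calls.

Functions of rotation angles are included. The gate $R_x(\theta)$ is $\cos(\theta/2)-\qk\sin(\theta/2)$, for which
$w=x_0-ix_3$ equals $e^{i\theta/2}$. Given a trigonometric polynomial in $\theta_1,\dots,\theta_n$ with integer
frequencies $|\omega_j|\le d/2$, substitute
\begin{equation}
e^{i\omega_j\theta_j}\longmapsto w_j^{\,d/2+\omega_j}\,\overline{w}_j^{\,d/2-\omega_j}.
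\label{extend_eqn}
\end{equation}
The result is an even polynomial of degree $d$ that agrees with the original on $X$-rotations.
Elsewhere it equals $\prod_j|w_j|^d\le1$ times a value of the original, so its norm is the same.

\subsection{Estimating a Quaternion from Parallel Calls}

Let $V_\ell$ be the irreducible representation of $G$ of dimension $\ell+1$.
Let $\mathcal H\subset L^2(G)$ be spanned by the matrix entries of those $V_\ell$ with $0\le\ell\le N$ and $\ell\equiv N \pmod 2$.
Under left translation, $\mathcal H$ consists of $\ell+1$ copies of each such $V_\ell$, and each of these representations occurs
in $(\mathbb C^2)^{\otimes N}$. Hence $\mathcal H$ can be identified with a subspace of
$(\mathbb C^2)^{\otimes N}\otimes\mathbb C^{N+1}$, on which $q^{\otimes N}\otimes I$ acts as left translation.
In other words, $N$ parallel calls change a probe state $\kappa\in\mathcal H$ into $\kappa_q(p)=\kappa(q^{-1}p)$.

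We use the sine-shaped probe from reference frame alignment \cite{bagan,chiribella}. It is the unit vector
\[
\kappa(e^{\gamma t})\propto\frac{s(t)}{\sin t},\qquad
s(t)=\sum_{\substack{1\le r\le N+1\\ r\equiv N+1\ (\mathrm{mod}\ 2)}}\sin\Bigl(\frac{\pi r}{N+3}\Bigr)\sin(rt).
\]
This lies in $\mathcal H$ because $\sin(rt)/\sin t$ is the character of $V_{r-1}$.
Under the probability measure $|\kappa(p)|^2dp$, the axis $\gamma$ is uniform and $t$ has density proportional to $s(t)^2$.
The product formulas for sines show that $\cos(2t)s(t)$ equals $\cos(\frac{2\pi}{N+3})s(t)$ plus a multiple of
$\sin((N+3)t)$, which is orthogonal to $s$ on $[0,\pi]$. So the mean of $\cos2t$ is $\cos\frac{2\pi}{N+3}$, and
\begin{equation}
\mathbb E\,\sin^2t=\sin^2\frac{\pi}{N+3}.
\label{variance_eqn}
\end{equation}

Averaging over the estimation error in the $j$th input defines the smoothing operators
\[
(\Phi_jg)(q)=\int_G g(q_1,\dots,q_jp,\dots,q_n)\,|\kappa(p)|^2\,dp,\qquad \Phi=\Phi_1\cdots\Phi_n .
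\]
For a continuous $m\times m$ matrix function $g$, let $A_g$ be the operator on $\mathcal H^{\otimes n}\otimes\mathbb C^m$ that
multiplies by $g$ and projects back to this space. Extend it by zero to the rest of the probe registers.
It is a finite matrix, independent of the inputs, with $\|A_g\|\le\|g\|$, and it is Hermitian if $g$ is.
Writing $\ket{\kappa_q}$ now for the product of the $n$ translated probes, invariance of Haar measure gives
\begin{equation}
\bra{\kappa_q}A_g\ket{\kappa_q}=(\Phi g)(q)
\label{toeplitz_eqn}
\end{equation}
as an identity of operators on the data register.

\section{Component Application --- Exact Nonlinear Addition}
\label{addition-sec}

By equation \ref{toeplitz_eqn}, measuring $A_g$ produces a smoothed version of $g$.
To produce $F$ itself, we choose $g$ to be a multiple of $\Phi^{-1}F$.

\subsection{Worked Example for Degree Two}

The even polynomials of degree 2 are the functions that are affine in the entries of each $\Rot(q_j)$.
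For example, the CNOT adder with $n$ inputs computes the parity of $n$ independent bits. Its target is therefore
$-z_1\cdots z_n$, where $z=x_0^2+x_1^2-x_2^2-x_3^2$ is an entry of $\Rot(q)$. Equation \ref{cnot_eqn} is the case $n=2$.

The trace of $\Rot(e^{\gamma t})$ is $3-4\sin^2t$ and the axis is uniform, so by equation \ref{variance_eqn} the mean of
$\Rot(p)$ is $\phi I$, where $\phi=1-\frac43\sin^2\frac{\pi}{N+3}$.
Thus $\Phi$ replaces each $\Rot(q_j)$ by $\phi\Rot(q_j)$, and $\Phi^{-1}$ divides each of these matrices by $\phi$.

For a scalar target this gives a simple recipe. Measure the probes to obtain estimates $p_j$, evaluate $F$ on the
matrices $\Rot(p_j)/\phi$, and set the sum qubit to 1 with probability $(1+vF)/2$.
The matrices are independent unbiased estimates of the $\Rot(q_j)$, so equation \ref{adder_eqn} holds exactly.
They are not rotations, however, so $|F|$ may exceed 1 there, and this is what limits $v$.
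For the target $-z_1z_2$ with $N=3$, we have $\phi=2/3$ and can take $v=4/9$.
The CNOT circuit does better on this particular target, but the recipe applies to all of them.

\subsection{Generalization to All Targets}

\begin{lemma}
\label{inverse_lemma}
Let $\eta=\frac{d^2}{2}\sin^2\frac{\pi}{N+3}$. If $\eta<1$, then $\Phi$ is invertible on the even $m\times m$ matrix
polynomials of degree $d$, and $\|\Phi^{-1}F\|\le(1-\eta)^{-n}\|F\|$.
\end{lemma}

\begin{proof}
Each $\Phi_j$ preserves this space, since $q_j\mapsto q_jp$ is linear. Fix $q$ and $j$, and let $h(t)$ be the average
over $\gamma$ of $F(q_1,\dots,q_je^{\gamma t},\dots,q_n)$. This is a trigonometric polynomial of degree at most $d$.
It satisfies $h(-t)=h(t)$ because $\gamma$ is uniform, and $h(t+\pi)=h(t)$ because $F$ is even.
So $h$ is a polynomial of degree at most $d/2$ in $\cos2t$, bounded by $\|F\|$.

Markov's inequality says that a real polynomial of degree $D$ bounded by 1 on $[-1,1]$ has derivative bounded by $D^2$ there.
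Applying it to $\operatorname{Re}\bra{\psi'}h\ket{\psi}$ for unit vectors $\psi,\psi'$ gives
\[
\|h(t)-h(0)\|\le\frac{d^2}{4}(1-\cos2t)\|F\|=\frac{d^2}{2}\sin^2t\,\|F\|.
\]
Averaging with equation \ref{variance_eqn} gives $\|\Phi_jF-F\|\le\eta\|F\|$.
The series $\sum_{r\ge0}(I-\Phi_j)^r$ is therefore an inverse of $\Phi_j$ with norm at most $(1-\eta)^{-1}$.
Multiplying over $j$ finishes the proof.
\end{proof}

\begin{theorem}
\label{upper_thm}
If $\eta<1$, every target of degree $d$ has an adder with any visibility $v\le(1-\eta)^n$, making $N$ plain calls to each
gate, all in parallel. In particular, $v=\exp(-8nd^2/N^2)$ is achievable whenever $N\ge3d$, and $v=1/2$ is achievable with
$N=\lceil\pi d\sqrt n\,\rceil-3$.
\end{theorem}

\begin{proof}
Let $g=v\Phi^{-1}F$. This is Hermitian, and $\|g\|\le1$ by Lemma \ref{inverse_lemma}.
Prepare $\ket{\kappa_q}$, perform the measurement $\{\frac12(I-A_g),\frac12(I+A_g)\}$ on the probes and data,
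and write the outcome in the sum qubit. Equation \ref{toeplitz_eqn} gives equation \ref{adder_eqn}.

If $N\ge3d$, then $\eta\le\pi^2d^2/(2N^2)<0.55$, so $-\log(1-\eta)\le1.5\eta\le8d^2/N^2$.
If $N+3\ge\pi d\sqrt n$, then $\eta\le1/(2n)$, so $(1-\eta)^n\ge1/2$.
\end{proof}

\section{Limits on Nonlinear Addition}
\label{limits-sec}

The adder above ignores the structure of $F$ and makes no adaptive calls. This section shows that in the worst case
no circuit does better, except in the constants.

Defer all measurements in an adder to the end. Each final basis state then has an amplitude $g(q)\ket\psi$, where $g$ is a row
vector. If there are at most $N$ calls per gate, $g$ is a polynomial of degree $N$ \cite{beals}.
Summing over the basis states in which the sum qubit is 0 gives
\[
\tfrac12(I-vF)=\sum_g g^\dagger g .
\]
Call a linear functional $L$ on matrix-valued functions a {\it certificate} for a given budget of calls
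if $L(I)=1$ and $L(g^\dagger g)\ge0$ for every row $g$ of the degree that this budget allows. It follows that
\begin{equation}
v\,L(F)\le1 .
\label{certificate_eqn}
\end{equation}

Certificates multiply. Suppose $L_1$ and $L_2$ are certificates for $N$ calls per gate on disjoint sets of inputs.
The forms $(g,g')\mapsto L_i(g^\dagger g')$ are positive semidefinite, and so is their tensor product.
The rows of degree $N$ in all the inputs are spanned by tensor products of rows of degree $N$ in each set.
So $L_1\otimes L_2$ is a certificate, and its value on the target $F_1\otimes F_2$ is $L_1(F_1)L_2(F_2)$.

\subsection{Scalar Targets and X-Rotations}

\begin{theorem}
\label{scalar_thm}
There are absolute constants $c,C>0$ such that the following hold for every even $d\ge2$, even if all the inputs are
promised to be $X$-rotations.
\begin{enumerate}
\item[(a)] For every $n\ge C$ there is a scalar target of degree $d$ for which any adder with $v>1/3$ makes at least
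$c\,dn^{3/2}$ calls in total. This holds even if each call may select its input in superposition.
\item[(b)] For every $N\ge d$ and $n\ge CN^2/d^2$ there is a scalar target of degree $d$ for which any adder with at most
$N$ calls per gate has $v\le\exp(-c\,nd^2/N^2)$.
\end{enumerate}
\end{theorem}

The proof uses two known ingredients. The first is the lower bound of Grigoriev and Schoenebeck for random 3-XOR
\cite{grigoriev,schoenebeck}, in the following form (also used in \cite[\S II\,D]{wang}).
There is a constant $\beta>0$ such that, for all sufficiently large $r$, there is a real homogeneous multilinear cubic $f_0$ with
$|f_0|\le1/16$ on $\{\pm1\}^r$, and a linear functional $\pE$ on functions on $\{\pm1\}^r$, such that
\[
\pE\,1=\pE f_0=1,\qquad \pE\,|h|^2\ge0\quad\text{whenever }\deg h\le\beta r .
\]

It is convenient to separate the three factors in each term. Let $f$ be 3 times the symmetric trilinear form of $f_0$, that is,
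\[
f(z^1,z^2,z^3)=\frac1{16}\sum_{\sigma\in\{\pm1\}^3}\sigma_1\sigma_2\sigma_3\,f_0(\sigma_1z^1+\sigma_2z^2+\sigma_3z^3).
\]
By multilinearity and homogeneity, $|f_0|\le27/16$ on $[-3,3]^r$, so $|f|\le27/32<1$ on $[-1,1]^{3r}$.
Extend $\pE$ to functions on $\{\pm1\}^{3r}$ by setting $z^1=z^2=z^3$, which does not increase degrees.
Then $\pE f=3$, and $\pE$ is still nonnegative on $|h|^2$ whenever $\deg h\le\beta r$.

The second ingredient is a version, for sign matrices, of the theorem that $\ell_1$ has large Euclidean subspaces
\cite{kashin,flm}. The standard proof is short enough to include.

\begin{lemma}
\label{sign_lemma}
For $s\ge1000$ and $r=\lfloor s/1000\rfloor$, there is an $s\times r$ matrix $S_0$ with entries $\pm1$ such that
$\|S_0a\|_1\ge\frac{s}{32}\|a\|_2$ for all $a\in\mathbb R^r$.
\end{lemma}

\begin{proof}
Choose the signs independently and uniformly, and fix a unit vector $a$. Each entry $Z$ of $S_0a$ has $\mathbb EZ^2=1$ and
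$\mathbb EZ^4\le3$, so $|Z|\ge1/2$ with probability at least $3/16$ by the Paley--Zygmund inequality.
By Hoeffding's inequality, at least $s/8$ entries are this large, and hence $\|S_0a\|_1\ge s/16$, except with probability $e^{-s/128}$.
Also $\|S_0a\|_1=\max_{\sigma\in\{\pm1\}^s}\sigma^TS_0a$, which by Hoeffding's inequality exceeds $2s$ with probability at most
$2^se^{-2s}\le e^{-s}$.

The unit sphere has a $\frac1{128}$-net with at most $257^r$ points, and $2\cdot257^re^{-s/128}<1$.
So some $S_0$ satisfies both bounds on the whole net. The maximum $M$ of $\|S_0a\|_1$ on the sphere then satisfies
$M\le2s+M/128$, so $M\le4s$. The minimum is at least $s/16-4s/128=s/32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar_thm}]
Let $s=\lfloor n/3\rfloor$, $r=\lfloor s/1000\rfloor$ and $\mu=d/2$, with $n$ large enough for both ingredients.
Use inputs $R_x(\theta_1),\dots,R_x(\theta_{3s})$, and set any others to the identity.
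Let $S$ be block diagonal with three copies of $S_0$, and call its columns $S_1,\dots,S_{3r}$.
Lemma \ref{sign_lemma} gives $\|Sa\|_1\ge\frac s{32}\|a\|_2$, so in particular $S$ is injective. Define
\begin{equation}
F(\theta)=f\bigl(\cos(\mu S_1\cdot\theta),\dots,\cos(\mu S_{3r}\cdot\theta)\bigr).
\label{hard_eqn}
\end{equation}
Then $|F|\le1$. Each term of $f$ has one variable from each block, and different blocks involve different angles.
So every frequency of $F$ in every $\theta_j$ is $\pm\mu$, and equation \ref{extend_eqn} extends $F$ to a scalar target of degree $d$.

Define a linear functional on trigonometric polynomials by
\[
L(e^{i\omega\cdot\theta})=
\begin{cases}\pE\,z^a&\text{if }\omega=\mu Sa\text{ with }a\in\mathbb Z^{3r},\\ 0&\text{otherwise,}\end{cases}
\]
where $z^a=\prod_iz_i^{a_i}$ depends only on $a$ modulo 2. Clearly $L(1)=1$. Expanding the cosines, a term $z_iz_jz_l$ of $f$ becomes
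an average of exponentials with $a=\pm e_i\pm e_j\pm e_l$, and $L$ sends each of these to $\pE\,z_iz_jz_l$. Hence $L(F)=\pE f=3$.

Each call changes at most one coordinate of a frequency, by at most 1, even if the choice of coordinate is in superposition.
So after $T$ calls, an amplitude has the form $g=\sum_\omega g_\omega e^{i\omega\cdot\theta}$ with half-integer or integer
frequencies and $\|\omega\|_1\le T$.
Split these frequencies into cosets of the lattice $\mu S\mathbb Z^{3r}$. Cross terms between different cosets contribute nothing
to $L(|g|^2)$. Within one coset, pick a frequency $\omega_0$ that occurs, and write the others as
$\omega=\omega_0+\mu Sa(\omega)$. The contribution of this coset is
\[
\pE\,\Bigl|\sum_\omega g_\omega z^{a(\omega)}\Bigr|^2 .
\]
The degree of $z^a$ is the number of odd entries of $a$, which is at most $\|a\|_2^2$. Since
$\frac{\mu s}{32}\|a(\omega)\|_2\le\|\omega-\omega_0\|_1\le2T$, this degree is at most $(64T/\mu s)^2$.
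Therefore $L$ is a certificate as long as
\begin{equation}
T\le\frac{\mu s\sqrt{\beta r}}{64}.
\label{budget_eqn}
\end{equation}
There are absolute constants $c_0$ and $n_0$ such that the right-hand side is at least $c_0dn^{3/2}$ for $n\ge n_0$.
Equation \ref{certificate_eqn} now gives $v\le1/3$ whenever $T\le c_0dn^{3/2}$, which proves (a).

For (b), let $b=\lceil\max\{n_0,(N/c_0d)^2\}\rceil$. Then $bN\le c_0db^{3/2}$, so the functional just constructed for $b$ inputs
is a certificate for $N$ calls per gate. Since $N\ge d$, we have $b\le CN^2/d^2\le n$ for a suitable absolute $C$.
Take the product of $\lfloor n/b\rfloor\ge n/(2b)$ copies of the target and certificate on disjoint sets of inputs.
This gives $v\le3^{-n/(2b)}\le\exp(-c\,nd^2/N^2)$.
\end{proof}

Theorems \ref{upper_thm} and \ref{scalar_thm} show that the worst-case total cost at $v=1/2$ is $\Theta(dn^{3/2})$.
(For $n<C$, the lower bound follows from the target $\cos(d\theta_1/2)$, which needs $\Omega(d)$ calls because of its frequency.)
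The factor $\sqrt n$ per gate is already necessary for $d=2$, the degree of the original CNOT adder.

\subsection{Generalization to Data Registers}

Theorem \ref{scalar_thm} does not cover visibilities close to 1. With a data register, the remaining range can be settled too,
using the three imaginary coordinates of each quaternion.

\begin{theorem}
\label{data_thm}
There is an absolute constant $c>0$ such that, for every $n\ge1$ and even $d\ge2$, some target of degree $d$ with $m=3^n$
has the following property. For every $N\ge d$, any adder with at most $N$ calls per gate has $v\le\exp(-c\,nd^2/N^2)$.
\end{theorem}

\begin{proof}
Identify the imaginary quaternions with $\mathbb R^3$, and take indices modulo 3. We use Choi's matrix \cite{choi}
\[
P(y)=\operatorname{diag}(D_1,D_2,D_3)-yy^T,\qquad D_i=2y_i^2+2y_{i-1}^2 .
\]
When all $D_i>0$, the bound $D_i\le2|y|^2$ gives $\sum_iy_i^2/D_i=\frac32-\sum_iy_{i-1}^2/D_i\le1$.
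By Cauchy--Schwarz and continuity, $0\le P(y)\le2|y|^2I$ for all $y$. So
\[
F_0(q)=I-P\bigl(\operatorname{Im}q^{d/2}\bigr)
\]
is a target of degree $d$ in one input. Since certificates multiply, it is enough to find a certificate with
$L(F_0)\ge1+c'd^2/N^2$ for an absolute $c'>0$, and then take the $n$-fold tensor product of $F_0$.

Regard functions of $q$ as functions of $y\in\mathbb R^3$ through $q=\exp(y/N)$.
The function $\sin|y|/|y|$ is the average of $e^{i\gamma\cdot y}$ over unit vectors $\gamma$, so its Fourier transform is
supported in the unit ball. Multiplying by $y_a$ and applying $1+y\cdot\nabla$ preserve this support, and produce the four coordinates
of $\exp(y)$. Hence any row $g$ of degree $N$ becomes a bounded function of $y$ with Fourier transform supported in the unit ball.
It follows that $g=g*\zeta$, where $\zeta$ is a fixed Schwartz function whose transform is 1 near that ball.
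Differentiating and applying Cauchy--Schwarz gives
\begin{equation}
\|\partial_a\partial_bg(0)\|\le C_0\|g\|_w,\qquad
\|g\|_w^2=\int\|g(y)\|^2w(y)\,dy,\qquad w(y)=(1+|y|)^{-6},
\label{jet_eqn}
\end{equation}
with $C_0$ absolute.

Let $\rho$ be the $9\times9$ matrix, indexed by pairs, whose nonzero entries are
\[
\rho_{(a,a),(b,b)}=\rho_{(a,b),(b,a)}=1,\qquad \rho_{(a,a+1),(a,a+1)}=\tfrac14,\qquad \rho_{(a+1,a),(a+1,a)}=4 .
\]
It is positive semidefinite, being the direct sum of a $3\times3$ block of ones and three blocks
$\left[\begin{smallmatrix}1/4&1\\1&4\end{smallmatrix}\right]$. It also satisfies $\rho_{(a,i),(b,j)}=\rho_{(b,i),(a,j)}$. Put
\[
\Lambda(Q)=\frac12\sum_{a,b,i,j}\rho_{(a,i),(b,j)}\,\partial_a\partial_bQ_{ij}(0).
\]
Direct substitution gives $\Lambda(P)=3+\frac32-6=-\frac32$.
In $\Lambda(g^\dagger g)$, the terms with one derivative on each factor sum to
$\sum\rho_{(a,i),(b,j)}\overline{\partial_ag_i(0)}\,\partial_bg_j(0)\ge0$.
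The other terms have a real sum, which by equation \ref{jet_eqn} is at least $-C_1\|g(0)\|\,\|g\|_w$ for an absolute $C_1$.
So for any $\epsilon>0$, the functional
\[
L_0(Q)=\Lambda(Q)+\frac{C_1^2}{4\epsilon}\tr Q(0)+\epsilon\int\tr Q(y)\,w(y)\,dy
\]
is nonnegative on every $g^\dagger g$, by the inequality of arithmetic and geometric means.
Fix $\epsilon$ so that $3\epsilon\int|y|^2w\,dy=\frac12$. Then $L_0(I)$ is a positive absolute constant, and $L=L_0/L_0(I)$ is a certificate.

Finally, let $\tau=d/(2N)$. Then $u(y)=\operatorname{Im}q^{d/2}=\sin(\tau|y|)\,y/|y|$ satisfies $u(y)=\tau y+O(|y|^3)$ and $|u(y)|\le\tau|y|$.
As $\tr P(u)=3|u|^2$, we get $L_0(P\circ u)\le-\frac32\tau^2+\frac12\tau^2=-\tau^2$.
Hence $L(F_0)\ge1+\tau^2/L_0(I)$, as required.
\end{proof}

Theorems \ref{upper_thm}, \ref{scalar_thm} and \ref{data_thm} together prove equation \ref{tradeoff_eqn}.

\section{System Application: Building Gates from Unknown Gates}
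\label{gates-sec}

An adder ends with a measurement. This section keeps the output coherent, so that it can be used as a gate in a larger circuit.

Let $F$ be any even $m\times m$ polynomial of degree $d$ with $\|F\|\le1$, not necessarily Hermitian.
Take $N=\lceil\pi d\sqrt n\,\rceil-3$ and $g=\frac12\Phi^{-1}F$, so that $\|A_g\|\le1$.
With one extra qubit, $A_g$ is the upper left block of a unitary $M$. Let $Q$ be the layer of $N$ parallel calls to each gate,
and let $\Pi$ project onto the initial state of the probes and the extra qubit. By equation \ref{toeplitz_eqn},
\begin{equation}
W=Q^{-1}MQ\qquad\text{satisfies}\qquad \Pi W\Pi=\tfrac12F(q),
\label{block_eqn}
\end{equation}
where the range of $\Pi$ is identified with the data register. In other words, $W$ is a block encoding of $F$ with normalization 2.

\begin{corollary}
\label{commuting_cor}
Given controlled calls to commuting unitaries $U_1,\dots,U_n$ and their inverses, the worst-case total cost of exactly block encoding
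$\frac12F(U_1,\dots,U_n)$ is $\Theta(dn^{3/2})$. Here $F$ ranges over the Laurent polynomials bounded by 1 on the torus
with exponents between $-d/2$ and $d/2$.
\end{corollary}

\begin{proof}
On a joint eigenvector with eigenvalues $e^{i\theta_j}$, a controlled call conjugated by Hadamard gates acts on its control qubit as
$e^{i\theta_j/2}R_x(\theta_j)$. The extra phases cancel between $Q$ and $Q^{-1}$, so equations \ref{extend_eqn} and \ref{block_eqn}
give the upper bound. Conversely, take $U_j=e^{i\theta_j}$. For real $F$, a Hadamard test turns the block encoding into an adder with $v=1/2$
whose amplitudes have $\|\omega\|_1\le T$. This is all that the proof of Theorem \ref{scalar_thm}(a) uses.
\end{proof}

For unknown single-qubit gates, the inverse calls can be removed with the circuit of Yoshida, Soeda and Murao \cite{ysm}.
For every $U\in SU(2)$, it applies $U^{-1}$ exactly, using three plain calls and a catalyst state that it returns unchanged.
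The catalyst is prepared from a singlet by one call, and restored to the singlet by one more.

\begin{theorem}
\label{gate_thm}
Let $F$ be an even square matrix polynomial of degree $d$ with $\|F\|\le1$. There is a circuit making fewer than $38\,d\sqrt n$ plain calls
to each gate that applies $F(q)$ exactly, with certainty and with its ancillas restored, at every $q$ where $F(q)$ is unitary.
Wherever $F(q)$ is within $\varepsilon<1$ of a unitary $A$, the circuit is within $4\varepsilon$ of applying $A$ and restoring its ancillas,
in operator norm.
\end{theorem}

\begin{proof}
Apply one round of oblivious amplitude amplification \cite{berry}. With $R=2\Pi-I$, expanding the product gives
\[
-\Pi WRW^\dagger RW\Pi=\tfrac12\bigl(3F-FF^\dagger F\bigr).
\]
The circuit contains three layers $Q$ and three layers $Q^{-1}$. It therefore needs $3N+9N+2$ plain calls per gate, and
$12N+3<12\pi d\sqrt n<38\,d\sqrt n$.

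Suppose $\|F(q)-A\|\le\varepsilon$. The singular values $\sigma$ of $F(q)$ lie in $[1-\varepsilon,1]$, so the unitary polar factor $A'$
of $F(q)$ is within $2\varepsilon$ of $A$. The block above has the same polar factor, and its singular values are
\[
\tfrac12(3\sigma-\sigma^3)=1-\tfrac12(1-\sigma)^2(2+\sigma)\ge1-\tfrac32\varepsilon^2 .
\]
Since the whole circuit is an isometry, its squared distance from applying $A'$ with restored ancillas is at most
$2\cdot\frac32\varepsilon^2$. The total error is at most $(2+\sqrt3)\varepsilon$, and $\varepsilon=0$ gives the exact statement.
\end{proof}

If $F$ is odd instead of even in some $q_j$, apply the theorem to $F\otimes q_j^{-1}$, whose degree in $q_j$ is one higher.
One further call, allowed for in the count above, restores the additional qubit.
For example, the operation $\sum_\pi\ket\pi\!\bra\pi\otimes q_{\pi(n)}\cdots q_{\pi(1)}$, which applies the gates in a coherently
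controlled order, is linear in each input. It can therefore be implemented exactly with fewer than $76\,n^{3/2}$ calls.

Functions that are not polynomials, such as fractional powers, are handled by approximation.
Let $A(q)$ be any single-qubit gate, defined up to phase, for $q$ in a set $\Omega\subseteq G^n$.
Let $N_\varepsilon$ be the least number of plain calls per gate needed to implement it on $\Omega$ with error $\varepsilon$ in diamond norm.
Let $D_\varepsilon$ be the least even degree of an even real $3\times3$ polynomial $B$ with $\|B\|\le1$ that is within $\varepsilon$ of
$\Rot(A(q))$ on $\Omega$.

\begin{corollary}
\label{degree_cor}
For $0\le\varepsilon<1$, we have $N_\varepsilon\ge D_\varepsilon/2$ and $N_{8\varepsilon}\le38\sqrt n\,D_\varepsilon$.
\end{corollary}

\begin{proof}
A circuit with $N$ plain calls per gate maps Bloch vectors by $b\mapsto B(q)b+b_0(q)$, where $B$ is an even polynomial of degree $2N$.
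Comparing the inputs $b$ and $-b$ shows that $\|B\|\le1$ everywhere, and that $B$ is within $\varepsilon$ of $\Rot(A)$ on $\Omega$.

Conversely, $A\otimes\overline A$ equals $1\oplus\Rot(A)$ in a fixed basis of two qubits. Apply Theorem \ref{gate_thm} to $1\oplus B$,
supply $\ket0$ as the second qubit, and discard it afterwards. An operator norm error of $4\varepsilon$ gives a diamond norm error of at
most $8\varepsilon$. If $B$ is constant, no calls are needed.
\end{proof}

For a fixed number of inputs, polynomial approximation thus determines the cost of every such task up to constant factors in the cost and the error.
As an illustration, take the weighted sum $q_1(q_1^{-1}q_2)^\alpha$, which lies a fraction $\alpha$ of the way along the shortest path
between two gates. Taking $q_1=1$ gives the fractional powers of \cite{widdows}, now for an unknown gate.
Suppose $\Rot(q_1^{-1}q_2)$ has angle at most $\pi-\delta$. The known fractional-query algorithm \cite{gilyen,liu} supplies a Laurent polynomial $h$
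of degree $O(\delta^{-1}\log(1/\varepsilon))$, bounded by 1 on the unit circle, that approximates $e^{i\alpha\theta}$ to within $\varepsilon$
for $|\theta|\le\pi-\delta$. Its coefficients can be replaced by their real parts. Then $B=\Rot(q_1)\,h(\Rot(q_1^{-1}q_2))$ shows that
$O(\delta^{-1}\log(1/\varepsilon))$ plain calls suffice.

\section{Related and Further Work}
\label{related-sec}

The closest earlier work is by Wang, Zhuang, Dou, Chen and Guo \cite{wang}. They consider polynomials of {\it total} degree $D$ in $n$ commuting
block-encoded Hermitian operators, and prove that exact synthesis at normalization 2 costs $\Theta(nD)$ calls.
For polynomials in $\cos\theta_1,\dots,\cos\theta_n$ with degree of order $d$ in each variable, their Theorem 1 gives $O(n^2d)$,
and their hard instance gives $\Omega(nd)$.
Their upper bound also uses corrected function values and oblivious amplitude amplification.
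Their lower bound also uses 3-XOR, and splits frequencies into residue classes, which amounts to taking $S$ to be the identity in equation \ref{hard_eqn}.
Replacing the identity by the sign matrix of Lemma \ref{sign_lemma} is what gains the extra factor $\sqrt n$ here.
Their theorem is not superseded: it is stronger when the total degree is small, and it handles an access model that is not treated in this paper.

Multivariate quantum signal processing was introduced by Rossi and Chuang \cite{rossi} for a restricted family of polynomials,
and was related to the adversary bound by Laneve \cite{laneve}. Jing, Wang, Yu and Zhang \cite{jing} implement every trigonometric polynomial with
the least number of calls that its degrees allow, normalized by its coefficient 1-norm or a refinement of it.
Theorem \ref{scalar_thm}(b) shows that a normalization exponential in $n$ is unavoidable in the worst case with $O(d)$ calls per input,
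and equation \ref{tradeoff_eqn} says how quickly it can fall as calls are added.

The inversion in Lemma \ref{inverse_lemma} is the polynomial kernel method from sum-of-squares optimization
\cite{fang,laurent,bach}, and the commuting case of Theorem \ref{upper_thm} should be regarded as a circuit form of that method.
The extension here combines it with the probe of \cite{bagan,chiribella} to treat gates with unknown axes and no control.
The link between acceptance probabilities and sums of squares is also standard \cite{kaniewski}, and Choi's matrix is the classical example of a
positive matrix form that is not a sum of squares \cite{choi}.
For scalar commuting problems of fixed size and degree, normalization $1+\delta$ is known to need only $O(\delta^{-1/4})$ calls
\cite{wang} (see also \cite{zhao}). Theorem \ref{data_thm} shows that $\Omega(\delta^{-1/2})$ calls can be necessary for a $3\times3$ target in one quaternion.

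The two examples in Section \ref{gates-sec} are illustrations, and no priority is claimed for them.
The rate $\delta^{-1}\log(1/\varepsilon)$ for fractional powers is already known, and was proved optimal by Liu et al.\ \cite{liu}.
The standard circuits for coherently ordering gates use about $n^2$ calls, but work in every dimension \cite{colnaghi,facchini}.
A very recent preprint \cite{ordering} studies that cost, and its bounds have not been compared with the one above.

Several limitations remain. Only calls are counted, and the fixed operator $A_g$ can require exponentially many elementary gates,
as a general target has exponentially many coefficients. The lower bounds are worst-case statements about exact adders, and do not determine the cost
when a constant error is allowed. For scalar targets with $N$ much larger than $d\sqrt n$, the optimal visibility is not determined.
It is also open whether the factor $\sqrt n$ in Theorem \ref{gate_thm} is necessary for unitary-valued polynomials.
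All the results are mathematical, and no circuits have been simulated or run on hardware.

\section{Conclusion}

This paper has established three results:

\begin{enumerate}
\item Every bounded polynomial of degree $d$ in each of $n$ unknown single-qubit gates can be collected exactly in a sum qubit,
with visibility $\exp(-8nd^2/N^2)$, from $N\ge3d$ parallel calls per gate.
\item This exponent is optimal up to a constant factor, for scalar targets when $n\ge CN^2/d^2$ and for matrix targets in general.
The worst-case total cost at visibility $1/2$, and that of block encoding such a polynomial of commuting unitaries at normalization 2, is $\Theta(dn^{3/2})$.
\item Every unitary-valued even polynomial of the gates can be applied exactly with $O(d\sqrt n)$ plain calls per gate.
\end{enumerate}

The nonlinearity of an adder can therefore be chosen freely among bounded polynomials, at a worst-case cost that is now known up to a constant factor.

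\end{document}
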